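\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ov}{\mathsf{overlap}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\smin}{s_{\min}}
\newcommand{\op}{\mathrm{op}}

\title{Sharp Noise Thresholds for Unlabeled Principal Component Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In unlabeled principal component analysis, every column of an $n\times K$ matrix of rank $r$ is shuffled by its own unknown permutation, and the task is to reassemble the rows. A generic matrix is known to be identifiable from noiseless data. We determine how much noise can be tolerated when the matrix is a product of two unknown Gaussian factors and the noise is Gaussian with standard deviation $\sigma$. For all $r=o(n)$ and all $K>r$, there is an all-or-nothing transition at $\sigma=n^{-(K-1)/(K-r)}$. Below this level least squares recovers almost all correspondences, and above it no estimator recovers a positive fraction. The condition $r=o(n)$ cannot be relaxed. For $r=n^{o(1)}$, we show that the threshold for exact recovery is $\sigma=\min\{n^{-(K-1)/(K-r)},1/(n^2K)\}$. The first result extends to columns shuffled in blocks, and gives the threshold $n^{-(K-1)/(2K-3)}$ for affine structure from motion without correspondences.
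\end{abstract}

\section{Introduction}

Suppose that $n$ latent vectors $u_1,\dots,u_n\in\R^r$ are measured through $K$ linear maps $V_1,\dots,V_K\in\R^{p\times r}$, called \emph{views}, and that each view lists its noisy measurements in a different order:
\begin{equation}\label{eq:model}
x_{ia}=V_au_i,\qquad z_{ia}=x_{ia}+\sigma w_{ia},\qquad y_{ia}=z_{\pi_a(i),a},\qquad i\in[n],\ a\in[K].
\end{equation}
Only $Y=(y_{ia})$ is observed. The vectors $u_i$, the maps $V_a$ and the permutations $\pi_a$ are all unknown. Stacking them into $U\in\R^{n\times r}$ and $V\in\R^{pK\times r}$, the noiseless data form the rank-$r$ matrix $X=UV^\top$, and $Z=X+\sigma W$. We wish to decide which observed entries come from the same $u_i$.

For $p=1$ this is \emph{unlabeled principal component analysis}, introduced by Yao, Peng and Tsakiris \cite{YPT24} as a model for record linkage and for the re-identification of data released with shuffled columns. For $p=2$ and $r=3$ it is structure from motion with centered affine cameras \cite{TK92} and without point correspondences \cite{DSTT00}.

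The basic theorem of \cite{YPT24} concerns $p=1$ and $\sigma=0$. It states that a generic matrix of rank $r<\min\{n,K\}$ is determined by $Y$ up to the order of its rows. The proof is algebraic and provides no noise tolerance. Sharp thresholds are available for related problems in which the linear structure is given: the design matrix in shuffled regression \cite{LWX24}, or the joint covariance of the views in multi-view matching \cite{WH26}. To our knowledge, no threshold was known for \eqref{eq:model} with both factors unknown.

We find the thresholds for Gaussian factors. Throughout, $U$ and $W$ have $\cN(0,1)$ entries, $V$ has $\cN(0,1/r)$ entries, each $\pi_a$ is uniform, and all of these are independent. The entries of $X$ then have unit variance. The block size $p$ is fixed, while $r$, $K$ and $\sigma$ may depend on $n$, subject to $p\le r<pK$. Put
\begin{equation}\label{eq:alpha}
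q\triangleq pK-r,\qquad \alpha\triangleq\frac{K-1}{q}\ \ge\ \frac1p .
\end{equation}
We prove that the critical noise level for recovering almost all correspondences is $n^{-\alpha}$, for every number of views and every rank $r=o(n)$. For $p=1$ and $r=n^{o(1)}$, we also find the critical level for recovering all of them.

\section{Least squares and multi-index assignment}

An estimator groups the observed entries into $n$ rows, each with one entry from every view. For the analysis, we label the entry $z_{ia}$ by its \emph{source} $i$. A candidate row is then a \emph{tuple} $g=(g_1,\dots,g_K)\in[n]^K$, with vectors
\[
x_g=(x_{g_a,a})_{a\in[K]},\qquad z_g=(z_{g_a,a})_{a\in[K]}\qquad\text{in }\R^{pK}.
\]
Two tuples are \emph{disjoint} if $g_a\ne g'_a$ for every $a$. Disjoint tuples use different entries, but they may have sources in common. An \emph{arrangement} $\cA$ is a set of $n$ pairwise disjoint tuples. The true arrangement $\cA_*$ consists of the constant tuples. We measure accuracy by
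\[
\ov(\cA)\triangleq\frac{1}{nK(K-1)}\sum_{g\in\cA}\#\{(a,b):a\ne b,\ g_a=g_b\},
\]
which equals $1$ if and only if $\cA=\cA_*$.

Let $X_\cA$ and $Z_\cA$ be the matrices with rows $x_g$ and $z_g$, $g\in\cA$. We study two estimators:
\begin{equation}\label{eq:estimators}
\widehat\cA_2\in\operatorname*{argmin}_{\cA}\min_{\rank X'\le r}\|Z_\cA-X'\|_F,\qquad
\widehat\cA_\infty\in\operatorname*{argmin}_{\cA}\min_{\rank X'\le r}\|Z_\cA-X'\|_\infty ,
\end{equation}
where $\|\cdot\|_\infty$ is the largest absolute entry. Both depend only on $Y$ and $r$. The first is the maximum likelihood estimator when $U$ and $V$ are treated as parameters. Once the row space of $X'$ is fixed, computing it is a $K$-index assignment problem. Our results are statistical, and we make no claim of computational efficiency.

\section{Main results}

The first theorem locates the all-or-nothing transition.

\begin{theorem}\label{thm:main}
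Fix $\epsilon\in(0,1)$ and let $n\to\infty$.
\begin{enumerate}
\item[(a)] Almost exact recovery: If $r=o(n)$ and $\sigma\le n^{-(1+\epsilon)\alpha}$, then $\E\,\ov(\widehat\cA_2)\to1$.
\item[(b)] Impossibility of partial recovery: If $\sigma\ge n^{-(1-\epsilon)\alpha}$, then $\E\,\ov(\widehat\cA)\to0$ for every estimator $\widehat\cA$, even one that is given $V$.
\item[(c)] Large rank: If $r<n$ and $\sigma\ge n^{-(1-\epsilon)\alpha n/(n-r)}$, then $\E\,\ov(\widehat\cA)\le1-\epsilon+o(1)$ for every estimator based on $Y$ alone.
\end{enumerate}
\end{theorem}

The second theorem treats exact recovery in unlabeled principal component analysis.

\begin{theorem}\label{thm:exact}
Fix $\epsilon\in(0,1)$, let $p=1$, and put $\sigma_*\triangleq\min\{n^{-\alpha},1/(n^2K)\}$.
\begin{enumerate}
\item[(a)] If $r=n^{o(1)}$ and $\sigma\le\sigma_*^{1+\epsilon}$, then $\Prob[\widehat\cA_\infty=\cA_*]\to1$.
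\item[(b)] If $\sigma\ge\sigma_*^{1-\epsilon}$, then $\Prob[\widehat\cA=\cA_*]\to0$ for every estimator.
\end{enumerate}
\end{theorem}

Neither theorem restricts the growth of $K$. The exponent $\alpha$ has a simple interpretation. An entry can be completed to a row in $n^{K-1}$ ways, and a typical completion lies within $\sigma$ of a given $r$-dimensional subspace with probability about $\sigma^q$. These balance at $\sigma=n^{-\alpha}$. For $p=1$, the minimal number of columns $K=r+1$ requires $\sigma\approx n^{-r}$, whereas $K\gg r$ requires only $\sigma\approx n^{-1}$. The term $1/(n^2K)$ is roughly the smallest gap between two entries in the same column. For affine structure from motion, $\alpha=(K-1)/(2K-3)$.

Theorem~\ref{thm:main} also says when it matters that $V$ is unknown. If $V$ is given, our proof shows that part (a) holds for every $r$, with the rows of $X'$ confined to the column space of $V$. By (a) and (b), not knowing $V$ leaves the threshold exponent unchanged when $r=o(n)$. By (c), it increases the exponent by a factor of at least $1/(1-\rho)$ when $r\ge\rho n$.

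\section{Further related work}

The closest threshold results are those of Wang and Hu \cite{WH26}, who match $K$ Gaussian views with a \emph{known} joint covariance. For fixed $K$, they show that almost exact recovery is governed by whether the shared information of the views exceeds $\log n$. They also give a vanishing-overlap converse, and extend achievability to $K\log K=o(\log n)$. For fixed $r$ and $K$, the shared information in \eqref{eq:model} given $V$ is $\alpha^{-1}\log(1/\sigma)+O_{\Prob}(1)$. Thus their results already give the threshold $n^{-\alpha}$ for fixed $K$ and known $V$, including Theorem~\ref{thm:main}(b) for fixed $K$. They further obtain the exact-recovery exponent $\max\{2,K-1\}$ for a fixed number of scalar views obeying one known near-linear constraint, which corresponds to $K=r+1$. Our contribution is to remove the knowledge of $V$, to allow every rank $o(n)$ and every $K$, and to find the exact-recovery threshold for all $K>r$ when $r=n^{o(1)}$.

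Geometric planted matching is studied for two views in \cite{KNW22,WWXY22} and for several high-dimensional views in \cite{WYFM26}. Unknown rotations are treated in \cite{WWXY22,Geo26}. In those models each view has the full dimension of the latent vector. Here a view may be a single number while $r$ is nearly linear in $n$.

If $U$ is known, each column of \eqref{eq:model} with $p=1$ is an instance of unlabeled sensing \cite{UHV18} or shuffled regression \cite{PWC18}. Lufkin, Wu and Xu \cite{LWX24} proved that its thresholds for almost exact and exact recovery are at noise levels $n^{-1}$ and $n^{-2}$, relative to the signal, when $r=o(n)$. Noiseless uniqueness beyond \cite{YPT24} is studied in \cite{Tsa22}, and algorithms for a low-rank matrix with a shuffled block of columns in \cite{TCYZ23}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We use two ideas from earlier work. As in \cite{WH26}, we classify tuples by the way they mix sources. As in \cite{LWX24}, we combine a Gaussian moment generating function bound with a net over the nuisance parameter, which here is the row space of $X'$.

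Two difficulties are specific to our setting. First, a net of subspaces has size $\exp(O(rK\log n))$, and beating it takes many more than $r$ wrong rows. When $r$ is large, one cannot in general find that many rows without common sources. We instead sample a small fraction of the wrong rows and show that their dependence costs only a small fraction of the available constraints. Second, when $K\gg r$, a whole arrangement imposes far more constraints than $U$ has degrees of freedom. We avoid this by examining a random set of $O(r)$ views.

Write $L=\log n$. Fix an integer $\kappa\ge1+4/\epsilon$ and a small $\eta>0$. Constants $c,C>0$ depend only on $p,\epsilon,\kappa,\eta$ and may change from line to line, and $n$ is sufficiently large. By passing to subsequences, we may treat different ranges of the parameters separately. Note that
\begin{equation}\label{eq:manyviews}
K\ge\kappa r\quad\Longrightarrow\quad \alpha\le\frac{\kappa}{p\kappa-1}\le\frac{1+\epsilon/4}{p}.
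\end{equation}
Since noise can always be added, we take $\sigma$ equal to its lower bound in all impossibility proofs.

\subsection{Proof for tuples with many errors}

In this subsection $K\le\kappa r$. The lemmas are proved in Appendix~\ref{app}. Define
\[
\psi(b)\triangleq(pb-r)_+ .
\]
This function is convex, with $\psi(1)=0$ and $\psi(K)=q$. For $B\subset[K]$, let $V_B$ stack the maps $V_a$, $a\in B$. Almost surely it has rank $p|B|-\psi(|B|)$. Let $\vol(V_B)$ be the product of its nonzero singular values.

\begin{lemma}\label{lem:regular}
With probability $1-o(1)$, $V$ is \emph{regular}, meaning that $\|V\|_\op\le L$ and $\vol(V_B)\ge L^{-2p|B|}$ for every nonempty $B\subset[K]$.
\end{lemma}

From now on, a \emph{subspace} is an $r$-dimensional subspace of $\R^{pK}$. A tuple $g$ is \emph{$\delta$-close} to a subspace $T$ if $\dist(x_g,T)\le\delta\sqrt K$. For a family $\cG$ of $M$ disjoint tuples, define the load of source $i$ and the number of constraints by
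\[
\ell_i\triangleq\#\{(g,a):g\in\cG,\ g_a=i\}\le K,\qquad h(\cG)\triangleq Mq-\sum_{i=1}^n\psi(\ell_i).
\]
We write $h(g)$ for $h(\{g\})$.

\begin{lemma}\label{lem:smallball}
For every regular $V$, every subspace $T$ and every $\delta\in(0,1]$,
\[
\Prob[\text{all $g\in\cG$ are $\delta$-close to $T$}\mid V]\le L^{4pMK}\delta^{h(\cG)}.
\]
\end{lemma}

\begin{lemma}\label{lem:net}
Let $r\le n$ and $\delta\in(0,1]$. There is a deterministic set $\cT$ of subspaces with $\log|\cT|\le Crq\log(n/\delta)$ and the following property. If $V$ is regular and $\max_i\|u_i\|\le n/L$, then for every subspace $T$ there is $T'\in\cT$ such that each tuple that is $\delta$-close to $T$ is $2\delta$-close to $T'$.
\end{lemma}

The \emph{blocks} of $g$ are the nonempty sets $\{a:g_a=i\}$. Call a block $B$ \emph{large} if $p|B|>r$. Mark all large blocks and also one block of maximal size, and let $d(g)$ be the sum of $|B|-1$ over the marked blocks. Call $g$ \emph{mixed} if all its blocks have size at most $(1-\eta)K$.

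\begin{lemma}\label{lem:count}
Every tuple satisfies $\alpha(q-h(g))\le d(g)$, and every mixed tuple satisfies $h(g)\ge cq$. Moreover, $\sum_{g\in[n]^K}n^{d(g)}\le C^Kn^K$.
\end{lemma}

The next lemma handles the dependence between tuples.

\begin{lemma}\label{lem:sample}
Let $\cF$ be a family of $N$ disjoint nonconstant tuples, and let $M\le N$. Then some subfamily $\cG$ of size $M$ satisfies
\[
h(\cG)\ge\sum_{g\in\cG}h(g)-\frac{p\kappa qM^2}{N}.
\]
\end{lemma}

These lemmas give a bound that holds for all subspaces at once.

\begin{proposition}\label{prop:far}
Suppose that $K\le\kappa r$ and $r=o(n)$. Fix $\epsilon'\in(0,1)$ and let $\delta=n^{-(1+\epsilon')\alpha}$. With probability $1-o(1)$, there is no subspace to which $\eta n$ or more disjoint mixed tuples are $\delta$-close.
\end{proposition}

\begin{proof}
Constants here may also depend on $\epsilon'$. Condition on a regular $V$, and discard the event $\max_i\|u_i\|>n/L$, which has probability $o(1)$. Let $M=\lceil\theta n\rceil$ for a small constant $\theta\in(0,\eta)$.

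Suppose that such a subspace and such tuples exist. Since $h(g)\ge cq$ for mixed tuples, Lemma~\ref{lem:sample} gives, for $\theta$ small enough, a subfamily $\cG$ of size $M$ with
\begin{equation}\label{eq:independent}
h(\cG)\ge(1-\epsilon'/4)\sum_{g\in\cG}h(g).
\end{equation}
By Lemma~\ref{lem:net}, all tuples in $\cG$ are $2\delta$-close to some $T'\in\cT$.

Fix $T'$ and a family $\cG$ satisfying \eqref{eq:independent}. Since $(1+\epsilon')(1-\epsilon'/4)\ge1+\epsilon'/2$ and $h(\cG)\le pMK$, Lemma~\ref{lem:smallball} bounds the probability of this event by
\[
\prod_{g\in\cG}L^{5pK}n^{-(1+\epsilon'/2)\alpha h(g)}.
\]
By Lemma~\ref{lem:count}, we have $\alpha h(g)\ge K-1-d(g)$ for all $g$, and $\alpha h(g)\ge c(K-1)$ for mixed $g$. Hence
\[
\sum_{g\text{ mixed}}L^{5pK}n^{-(1+\epsilon'/2)\alpha h(g)}
\le L^{5pK}n^{-c\epsilon'(K-1)/2}\sum_g n^{d(g)-(K-1)}\le n^{1-c_1K}
\]
for a constant $c_1>0$. Summing over the unordered families $\cG$, the probability for a fixed $T'$ is at most
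\begin{equation}\label{eq:fixedT}
\frac{n^{M(1-c_1K)}}{M!}\le(e/\theta)^Mn^{-c_1MK}\le n^{-c_1MK/2}.
\end{equation}
Finally, $\log|\cT|\le Crq\alpha\log n\le CrK\log n=o(MK\log n)$, so a union bound over $\cT$ completes the proof.
\end{proof}

The assumption $r=o(n)$ was needed only for the net. For the single subspace spanned by the columns of $V$, the bound \eqref{eq:fixedT} holds for every $r$. Together with the next subsection, this proves our earlier claim about known $V$.

\subsection{Proof of almost exact recovery}

Now let $K$ be arbitrary. Let $X'$ attain the inner minimum for $\widehat\cA_2$ in \eqref{eq:estimators}, and let $\widehat T$ be a subspace containing its rows. Comparing with the pair $(\cA_*,X)$ gives $\|Z_{\widehat\cA_2}-X'\|_F\le\sigma\|W\|_F$. Therefore
\begin{equation}\label{eq:residual}
\E\sum_{g\in\widehat\cA_2}\dist(x_g,\widehat T)^2\le4\sigma^2\,\E\|W\|_F^2=4\sigma^2npK.
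\end{equation}

Let $J$ be a uniformly random set of $K_0=\min\{K,\kappa r\}$ views, independent of everything else. The views in $J$ follow the model \eqref{eq:model} with $K_0$ in place of $K$. By \eqref{eq:alpha} and \eqref{eq:manyviews}, the corresponding exponent satisfies $\alpha_0\le(1+\epsilon/4)\alpha$. Put $\delta=n^{-(1+\epsilon/3)\alpha_0}$. Then $\sigma/\delta\le n^{-\epsilon\alpha/3}\to0$.

Restrict all tuples to $J$, and let $\widehat T_J$ be an $r$-dimensional space containing the coordinate projection of $\widehat T$. The distance of a restricted $x_g$ from $\widehat T_J$ is at most the norm of the restricted residual. Averaging over $J$ multiplies the squared norm of that residual by $K_0/K$. By \eqref{eq:residual} and Markov's inequality, the expected number of restricted tuples that are not $\delta$-close to $\widehat T_J$ is at most $4pn\sigma^2/\delta^2=o(n)$.

By Proposition~\ref{prop:far}, with probability $1-o(1)$ fewer than $\eta n$ of the remaining restricted tuples are mixed. In a tuple that is not mixed, at most a fraction $2\eta$ of the pairs of views have different sources. So the expected overlap computed within $J$ is at least $1-3\eta-o(1)$. Given the model variables, the mean of this quantity over $J$ equals $\ov(\widehat\cA_2)$. Since $\eta$ is arbitrary, part (a) follows.

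\subsection{Proof of impossibility of partial recovery}\label{sec:nothing}

\paragraph{The case $K\le\kappa r$.}
Condition on a regular $V$. Let $f$ be the density of $\cN(0,\Sigma)$, where $\Sigma=VV^\top+\sigma^2I$. The posterior probability of the grouping that corresponds to $\cA$ is
\[
\frac{1}{\mathcal Z}\prod_{g\in\cA}f(z_g),\qquad \mathcal Z\triangleq\sum_{\cA}\prod_{g\in\cA}f(z_g).
\]

We first bound $\mathcal Z$ from below by a standard change of measure. The density of $Y$, evaluated at $Y$, equals $\mathcal Z/(n!)^{K-1}$. For any probability density $f_0$, this is at least $e^{-n}f_0(Y)$ with probability at least $1-e^{-n}$. Take $f_0$ to be the density of $\cN(0,L^4I)$. Since $\|Y\|_F^2\le L^4nK$ with probability $1-o(1)$, we obtain
\begin{equation}\label{eq:Zlower}
\mathcal Z\ge L^{-CnK}n^{n(K-1)}\qquad\text{with probability }1-o(1).
\end{equation}

The vector $z_g$ has a block-diagonal covariance $\Sigma_g$, with one block $V_BV_B^\top+\sigma^2I$ for each block $B$ of $g$. That block has determinant at least $\vol(V_B)^2\sigma^{2\psi(|B|)}$. By regularity and Lemma~\ref{lem:count},
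\[
\E f(z_g)=\det\big(2\pi(\Sigma+\Sigma_g)\big)^{-1/2}\le\det(\Sigma_g)^{-1/2}\le L^{2pK}\sigma^{-(q-h(g))}\le L^{2pK}n^{(1-\epsilon)d(g)}.
\]
Call $g$ \emph{clustered} if it has a block of size at least $\max\{2,\eta K\}$. In that case $d(g)\ge\eta K/2$. By Lemma~\ref{lem:count} and Markov's inequality, with probability $1-o(1)$,
\[
F\triangleq\sum_gf(z_g)\le L^{CK}n^K,\qquad F'\triangleq\sum_{g\text{ clustered}}f(z_g)\le L^{CK}n^{K-\epsilon\eta K/2}.
\]
The arrangements with at least $m=\lceil\eta n\rceil$ clustered tuples thus contribute to $\mathcal Z$ at most
\[
\frac{(F')^m}{m!}\cdot\frac{F^{n-m}}{(n-m)!}\le L^{CnK}n^{n(K-1)}n^{-\epsilon\eta^2nK/2}.
\]
By \eqref{eq:Zlower}, their posterior probability tends to zero. In a tuple that is not clustered, at most a fraction $\eta$ of the pairs of views have the same source. Since $\eta$ is arbitrary, a sample $\cA'$ from the posterior satisfies $\E\,\ov(\cA')\to0$.

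To pass to an arbitrary estimator, let $e$ range over ordered pairs of observed entries in different views. Let $P_e$ be the posterior probability that the two entries have the same source. Every grouping joins exactly $N_0=nK(K-1)$ such pairs. By the Cauchy--Schwarz inequality,
\[
\E\,\ov(\widehat\cA)\le\Big(\frac1{N_0}\E\sum_eP_e^2\Big)^{1/2}=\big(\E\,\ov(\cA')\big)^{1/2}\to0 .
\]

\paragraph{The case $K>\kappa r$.}
Here \eqref{eq:manyviews} gives $n\sigma^p\to\infty$. Fix two views $b\ne a$, and reveal $X$, $V$ and $\pi_b$. It suffices to show that, for a given source $s$, the position of $z_{sa}$ in view $a$ cannot be guessed with probability bounded away from zero.

Exchanging sources $s$ and $s'$ in the true permutation of view $a$ multiplies its posterior probability by
\begin{equation}\label{eq:swap}
\lambda_a(s,s')=\exp\Big(-\frac{\langle x_{sa}-x_{s'a},\,z_{sa}-z_{s'a}\rangle}{\sigma^2}\Big).
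\end{equation}
If $\|x_{sa}-x_{s'a}\|\le\sigma$, then $\lambda_a(s,s')\ge\exp(-1-\|w_{sa}-w_{s'a}\|)$.

For a candidate permutation $\pi$, let $R(\pi)$ be the sum over $s'\ne s$ of the analogous ratios. Fix a position $j$. As $\pi$ ranges over permutations with $\pi(j)=s$ and $s'$ ranges over the other sources, the exchanged permutations are all distinct. So the set $\{\pi:\pi(j)=s,\ R(\pi)\ge m\}$ has posterior probability at most $1/m$. Every guess is therefore correct with probability at most $1/m+\Prob[R(\pi_a)<m]$.

Now $\|V_a\|_\op$, $\|w_{sa}\|$, and the norm of the projection of $u_s$ on the $p$-dimensional row space of $V_a$ are bounded in probability. Conditionally on bounded values of these quantities, each $s'\ne s$ independently satisfies $\|x_{sa}-x_{s'a}\|\le\sigma$ and $\|w_{s'a}\|\le1$ with probability at least a constant times $\sigma^p$. Hence $R(\pi_a)\to\infty$ in probability, which proves part (b).

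\subsection{Proof for large rank}

Let $H$ denote Shannon or differential entropy. The entries of $Y$ have variance at most $2$, so $H(Y)\le CnK$. Split $Z$ into its first $r$ rows $Z'$ and its remaining rows $Z''$. Given $V$, these are independent. Thus
\[
H(Y\mid\pi_1,\dots,\pi_K)=H(Z)\ge H(Z'\mid U)+H(Z''\mid V).
\]
For an $r\times r$ standard Gaussian matrix $G$, we have $\E\log\det(GG^\top/r)=\sum_{l=1}^r\E\log(\chi_l^2/r)\ge-Cr$. This gives $H(Z'\mid U)\ge-CrK$. Since $\det(VV^\top+\sigma^2I)\ge\sigma^{2q}\det(V^\top V)$, it also gives $H(Z''\mid V)\ge(n-r)(q\log\sigma-Cr)$. Consequently,
\[
I(\pi_1,\dots,\pi_K;Y)\le(n-r)q\log(1/\sigma)+CnK=(1-\epsilon)n(K-1)\log n+CnK.
\]
The true grouping $\Gamma$ of the observed entries is uniform over $(n!)^{K-1}$ possibilities. Hence
\[
H(\Gamma\mid Y)\ge\epsilon n(K-1)\log n-CnK.
\]

On the other hand, by averaging, there is a view $a$ for which at most $(1-\ov(\widehat\cA))\,n(K-1)$ pairs $(g,b)$, $g\in\widehat\cA$, have $g_b\ne g_a$. Given the estimate, $\Gamma$ is determined by $a$, the set of these pairs, and the correct partner in view $a$ of each of the corresponding entries. Therefore
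\[
H(\Gamma\mid Y)\le\log K+nK\log2+\big(1-\E\,\ov(\widehat\cA)\big)n(K-1)\log n.
\]
Comparing the two bounds proves part (c).

\section{Proof of Theorem~\ref{thm:exact}}

In this section $p=1$, and $v_a^\top$ denotes row $a$ of $V$. We prove a quantitative form of the uniqueness theorem of \cite{YPT24}. It involves only $X$, so it also covers bounded adversarial noise.

\begin{proposition}\label{prop:unique}
Let $r=n^{o(1)}$ and $\delta=\sigma_*^{1+\epsilon}$. With probability $1-o(1)$, the only arrangement $\cA$ with $\|X_\cA-X'\|_\infty\le\delta$ for some $X'$ of rank at most $r$ is $\cA_*$.
\end{proposition}

Theorem~\ref{thm:exact}(a) follows by applying this with $\epsilon/2$. Indeed, $X_{\widehat\cA_\infty}$ is within $2\sigma\|W\|_\infty$ of a matrix of rank at most $r$, and $\|W\|_\infty\le C\sqrt{\log(nK)}$ with probability $1-o(1)$.

Write $\smin$ for the smallest singular value, and $U_I$ for the rows of $U$ indexed by $I$. We use the following lemma throughout.

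\begin{lemma}\label{lem:U}
If $r=n^{o(1)}$, then with probability $1-o(1)$ we have $\max_i\|u_i\|\le\sqrt r+L$, and $\smin(U_I)\ge c\sqrt{n/r}$ for all $I\subset[n]$ with $|I|\ge n/2$.
\end{lemma}

\subsection{Proof for few columns}\label{sec:few}

Suppose that $K\le2r$, so that $K=n^{o(1)}$. Put
\[
\beta=\max\{\alpha,2\},\qquad \delta=n^{-(1+\epsilon)\beta},\qquad \delta_1=n^{-(1+\epsilon/2)\beta}.
\]
We prove the conclusion of Proposition~\ref{prop:unique} for this $\delta$, which is at least $\sigma_*^{1+\epsilon}$. Call a tuple \emph{injective} if its $K$ sources are distinct.

\begin{lemma}\label{lem:weights}
With probability $1-o(1)$, $V$ is regular, $\smin(V)\ge1/(K^3L)$, and the numbers
\[
\omega(g)\triangleq\sup_T\Prob[g\text{ is $\delta_1$-close to }T\mid V]
\]
satisfy
\[
\sum_{g\text{ neither constant nor injective}}\omega(g)\le n^{-c},\qquad
\sum_{g\text{ injective}}\omega(g)\le L^{4K}n^K\delta_1^q\le n^{1-\epsilon K/8}.
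\]
\end{lemma}

Condition on such a $V$, and work on the event of Lemma~\ref{lem:U}. Let $\cA$ and $X'$ satisfy $\|X_\cA-X'\|_\infty\le\delta$ and $\rank X'\le r$. Every tuple of $\cA$ is then $\delta$-close to a subspace $T$ containing the rows of $X'$. Each exceptional event below is defined without reference to the choice of $\cA$ and $X'$.

\paragraph{Step 1: At least half of the tuples are constant.}
A tuple of $\cA$ shares a source with fewer than $K^2$ others. If more than $n/2$ tuples are nonconstant, we can therefore select $M=\lceil n/(2K^2)\rceil$ of them with no common sources. The vectors $x_g$ of any fixed such family are independent. By Lemma~\ref{lem:net}, the selected tuples are $\delta_1$-close to a member of $\cT$, where $\log|\cT|\le Crq\beta\log n=n^{o(1)}$. By Lemma~\ref{lem:weights}, this has probability at most
\[
|\cT|\,\frac{(2n^{1-c})^M}{M!}\le|\cT|\,(4eK^2n^{-c})^M\to0.
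\]

\paragraph{Step 2: The subspace is nearly correct.}
Let $T_*$ be the column space of $V$, and let $I$ be the set of sources of the constant tuples. With $P$ denoting orthogonal projections, we have $\|U_IV^\top P_{T^\perp}\|_F\le\delta\sqrt{nK}$. The bounds on $\smin(U_I)$ and $\smin(V)$, and the equality $\dim T=\dim T_*$, give
\[
\|P_T-P_{T_*}\|_\op=\|P_{T^\perp}P_{T_*}\|_\op\le\delta n^{o(1)}.
\]
Also $\|x_g\|\le n^{o(1)}$ for all $g$. Hence every tuple of $\cA$ is $\delta_1$-close to $T_*$.

\paragraph{Step 3: No nonconstant tuple remains.}
The subspace $T_*$ depends only on $V$. By Lemma~\ref{lem:weights} and a union bound, with probability $1-o(1)$ every tuple that is $\delta_1$-close to $T_*$ is constant or injective. The same bound excludes injective tuples if $K\ge16/\epsilon$. It also excludes them if $K=2r$, since then $L^{4K}n^K\delta_1^q\le L^{4K}n^{-\epsilon K/2}$. We may thus assume that $K$ is bounded and $r<K<2r$. In particular $r\ge2$.

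Suppose that $\cA\ne\cA_*$. Form the bipartite graph that joins each nonconstant tuple of $\cA$ to its sources. These tuples are injective, so the graph is $K$-regular and contains a cycle. Take a shortest cycle.

No source belongs to three tuples of this cycle. Otherwise those three tuples would divide the cycle into three arcs, and the source would close an arc not containing it into a shorter cycle.

Let $M_0=\lceil4/\epsilon\rceil$. If the cycle has fewer than $M_0$ tuples, let $\cG$ consist of all of them. Otherwise let $\cG$ consist of $M_0$ consecutive ones. Write $M=|\cG|$. The number $k$ of sources used by $\cG$ is at most $M(K-1)$ in the first case, and at most $M_0(K-1)+1$ in the second. All loads are at most $2\le r$, so $h(\cG)=Mq$.

There are at most $Cn^k$ families with given values of $M$ and $k$. By Lemma~\ref{lem:smallball}, the probability that one of them is $\delta_1$-close to $T_*$ is at most
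\[
L^Cn^k\delta_1^{Mq}\le L^Cn^{k-(1+\epsilon/2)M(K-1)}.
\]
This tends to zero in both cases, and there are boundedly many pairs $(M,k)$. Hence $\cA=\cA_*$.

\subsection{Proof for many columns}

Suppose that $K>2r$. Then $\alpha<2$ and $\delta=(n^2K)^{-1-\epsilon}$. Section~\ref{sec:few} applies to the columns $J=[2r]$, for which $\beta=2$. So with probability $1-o(1)$, every admissible arrangement $\cA$ is correct on $J$. Order its tuples so that the $i$th has source $i$ on $J$, and let $\tau_a(i)$ be its source in column $a$. We must show that every $\tau_a$ is the identity.

With probability $1-o(1)$, for all $a$ and all $i\ne j$,
\begin{equation}\label{eq:gap}
\frac1{KL}\le\|v_a\|\le C\sqrt{\log(nK)},\qquad |x_{ia}-x_{ja}|>\Delta\triangleq(n^2K)^{-1-\epsilon/2}.
\end{equation}
These are union bounds. They use Gaussian concentration, the inequality $\Prob[\|v_a\|\le t]\le2t$, and its consequence
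\[
\Prob[|x_{ia}-x_{ja}|\le\Delta]\le\E\min\{1,\Delta/\|v_a\|\}\le C\Delta\log(1/\Delta).
\]

Let $X'_J$ consist of the columns of $X'$ in $J$, and put $\widetilde U=X'_JV_J(V_J^\top V_J)^{-1}$. Since $\smin(V_J)\ge n^{-o(1)}$, every row of $\widetilde U-U$ has norm at most $\delta n^{o(1)}$. By Lemma~\ref{lem:U}, $\smin(\widetilde U)\ge c\sqrt{n/r}$. Thus the columns of $\widetilde U$ form a basis of the column space of $X'$.

Column $a$ of $X'$ therefore equals $\widetilde Uv'_a$ for some $v'_a$. Its norm is at most $n^{1/2+o(1)}\|v_a\|$, so $\|v'_a\|\le n^{o(1)}\|v_a\|$. It follows that
\begin{equation}\label{eq:column}
|\langle u_{\tau_a(i)},v_a\rangle-\langle u_i,v'_a\rangle|\le\delta n^{o(1)}(1+\|v_a\|)\qquad\text{for all }i,a.
\end{equation}
This is a shuffled regression problem. Following \cite{LWX24}, we treat permutations with many and with few fixed points separately.

\paragraph{At least $n/2$ fixed points.}
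Apply \eqref{eq:column} on the fixed points of $\tau_a$. Lemma~\ref{lem:U} gives $\|v_a-v'_a\|\le\delta n^{o(1)}(1+\|v_a\|)$. Using \eqref{eq:column} again, we get $|x_{\tau_a(i),a}-x_{ia}|<\Delta$ for every $i$. By \eqref{eq:gap}, $\tau_a$ is the identity.

\paragraph{Fewer than $n/2$ fixed points.}
A cycle of length $l\ge2$ contains at least $l/3$ disjoint pairs $(i,\tau_a(i))$. So $\tau_a$ provides $M=\lceil n/6\rceil$ disjoint pairs. Divide \eqref{eq:column} by $\|v_a\|$ and use \eqref{eq:gap}. We obtain a unit vector $v$ and a vector $v'$ with $\|v'\|\le n$ such that $|\langle u_j,v\rangle-\langle u_i,v'\rangle|\le n^{-2}$ for each of these pairs $(i,j)$.

Round $v$ and $v'$ to $n^{-3}$-nets of the unit sphere and of the ball of radius $n$. There are at most $n^{Cr}$ choices, and the bound increases to at most $2n^{-2}$. For fixed net points and fixed disjoint pairs, the $M$ differences are independent Gaussians of variance at least one. The probability that such a configuration exists is thus at most
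\[
n^{Cr}\cdot\frac{n^{2M}}{M!}\cdot(2n^{-2})^M\to0.
\]
This event depends only on $U$, so it covers all columns at once. Proposition~\ref{prop:unique} is proved.

\subsection{Proof of impossibility of exact recovery}

If $\sigma_*=n^{-\alpha}$, Theorem~\ref{thm:main}(b) applies. Otherwise $\sigma=(n^2K)^{-1+\epsilon}$, and we use the usual obstruction of transpositions, as in \cite{KNW22,WWXY22}.

Reveal $X$ and $\pi_1$. Let $R$ be the sum of the ratios \eqref{eq:swap} over $a\ge2$ and $s<s'$. A candidate for $(\pi_2,\dots,\pi_K)$ whose analogous sum is at least $m$ has posterior probability at most $1/m$. Hence every estimator succeeds with probability at most $1/m+\Prob[R<m]$.

Let $N$ count the triples $(a,s,s')$ with $a\ge2$, $s<s'$ and $|x_{sa}-x_{s'a}|\le\sigma$. The noise is independent of $X$. By Markov's inequality, $R\ge e^{-1-t}N/2$ with probability at least $1-2\Prob[|w_{11}-w_{21}|>t]$. It therefore suffices to show that $N\to\infty$ in probability.

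\paragraph{The case $r=1$ or $K\le n^\epsilon$.}
Choose $a\ge2$ minimizing $\|v_a\|$, and put $t=\min\{1,\sigma/\|v_a\|\}$. If $r=1$, then $\|v_a\|=O_{\Prob}(1/K)$. If $K\le n^\epsilon$, then $\|v_a\|=O_{\Prob}(1)$ and $n^2\sigma\ge n^\epsilon$. In both cases $n^2t\to\infty$ in probability.

Given $V$, column $a$ of $X$ is $\|v_a\|$ times a standard Gaussian vector. The number of pairs of coordinates of that vector within distance $t$ has mean of order $n^2t$ and variance $O(n^2t+n^3t^2)$. Chebyshev's inequality applies.

\paragraph{The case $r\ge2$ and $K>n^\epsilon$.}
Count only the triples that also satisfy $\|v_a\|\ge1/2$ and $\|u_s-u_{s'}\|\ge\sqrt r/2$. Each triple is counted with probability of order $\sigma$. The upper bound follows by conditioning on $V$. For the lower bound, with constant probability $\|v_a\|$ and $\|u_s-u_{s'}\|/\sqrt r$ both lie in $[1/2,2]$. Independently, $\sqrt r$ times the cosine of the angle between the two vectors has a density bounded below on $[-1/4,1/4]$, uniformly in $r\ge2$.

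Two distinct triples are both counted with probability $O(\sigma^2)$. If their pairs of sources differ, this follows by conditioning on everything except a source that appears in only one of them. If the pairs agree, it follows by conditioning on $U$.

Triples with different columns and disjoint pairs are independent. Thus the count has mean of order $n^2K\sigma\to\infty$ and variance
\[
O\big(n^2K\sigma+\sigma^2(n^4K+n^3K^2)\big)=o\big((n^2K\sigma)^2\big).
\]
Chebyshev's inequality again applies, and Theorem~\ref{thm:exact}(b) follows.

\section{Conclusions and open problems}

We have determined the noise threshold for almost exact recovery in unlabeled principal component analysis for every sublinear rank, and the threshold for exact recovery for every subpolynomial rank. Three questions remain.

First, Theorem~\ref{thm:exact}(a) is proved only for $p=1$ and $r=n^{o(1)}$. Its converse holds for every rank, and we expect $\sigma_*$ to remain the threshold for all $r=o(n)$. Second, when $r$ is proportional to $n$, we do not know whether the exponent $\alpha n/(n-r)$ in Theorem~\ref{thm:main}(c) is attained. Third, our estimators involve exhaustive search, and it is open whether the thresholds can be reached in polynomial time when the rank grows.

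\appendix
\section{Additional proofs}\label{app}

We use two standard Gaussian estimates. The Chernoff bound gives
\begin{equation}\label{eq:chi}
\Prob[\chi_k\le t\sqrt k]\le(2t)^k\qquad\text{for all }t>0.
\end{equation}
Next, let $G$ be a $k\times l$ standard Gaussian matrix with $k\ge l$, and put $m=k-l+1$. The distance from a column to the span of the others has the law of $\chi_m$. The smallest of these distances is at most $\sqrt l\,\smin(G)$. Hence
\begin{equation}\label{eq:smin}
\Prob\big[\smin(G)\le t\sqrt{m/l}\big]\le l(2t)^m.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:regular}}

Since $\E\|V\|_\op\le1+\sqrt{pK/r}\le C$, the first condition follows from Markov's inequality.

Fix $B$ and put $m=\min\{p|B|,r\}$. By the Cauchy--Binet formula, $\vol(V_B)$ is at least the volume spanned by the first $m$ rows of $V_B$. By Gram--Schmidt, that volume has the law of
\[
D=\prod_{l=0}^{m-1}\frac{\chi_{r-l}}{\sqrt r},
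\]
with independent factors.

If $m\le r/2$, then by \eqref{eq:chi} all factors exceed $1/L$, except with probability $r(3/L)^{r/2}$. If $m>r/2$, the bound $\E\chi_k^{-1/2}\le Ck^{-1/4}$ gives $\E D^{-1/2}\le C^m(r^m/m!)^{1/4}\le C^r$. So $D\ge L^{-r}$, except with probability $(C/\sqrt L)^r$.

In both cases $D\ge L^{-2m}\ge L^{-2p|B|}$ outside the exceptional event. The exceptional probabilities remain $o(1)$ after summing over the $2^K\le2^{\kappa r}$ sets $B$.

\subsection{Proof of Lemma~\ref{lem:smallball}}

We may assume that $h\triangleq h(\cG)>0$. Stack the vectors $x_g$, $g\in\cG$, into one Gaussian vector $x\in\R^{pMK}$. Because the tuples are disjoint, source $i$ appears in a set $B_i$ of $\ell_i$ distinct views. After reordering the coordinates, the covariance of $x$ is $\bigoplus_iV_{B_i}V_{B_i}^\top$. Its rank is $pMK-\sum_i\psi(\ell_i)=Mr+h$.

By regularity, its nonzero eigenvalues $\lambda_1\ge\dots\ge\lambda_{Mr+h}$ are at most $L^2$ and have product at least $L^{-4pMK}$. Since $r<pK$,
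\[
\prod_{l=1}^h\lambda_{Mr+l}\ge L^{-6pMK}.
\]
Let $P$ be the projection on $(T^\perp)^M$, which has codimension $Mr$. By Cauchy interlacing, the eigenvalues of the covariance of $Px$ satisfy $\mu_l\ge\lambda_{Mr+l}$. Therefore
\begin{align*}
\Prob[\|Px\|^2\le MK\delta^2\mid V]
&\le e^{MK/2}\,\E\big[e^{-\|Px\|^2/(2\delta^2)}\mid V\big]\\
&=e^{MK/2}\prod_l(1+\mu_l/\delta^2)^{-1/2}
\le e^{MK/2}L^{3pMK}\delta^h\le L^{4pMK}\delta^h.
\end{align*}

\subsection{Proof of Lemma~\ref{lem:net}}

Put $D=pK$ and $\gamma=\delta/n$. In a basis matrix of $T$, choose $r$ rows with maximal absolute determinant. By Cramer's rule, after reordering the coordinates, $T=\{(y,Ay):y\in\R^r\}$ for a $q\times r$ matrix $A$ with entries in $[-1,1]$.

Round these entries toward zero to multiples of $\gamma/D$. This gives a matrix $A'$ with $\|A-A'\|_\op\le\gamma$, and hence a subspace $T'$ with $\dist(x,T')\le\dist(x,T)+\gamma\|x\|$ for all $x$. Under the stated assumptions $\|x_g\|\le n\sqrt K$, which gives the closeness claim.

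The number of possible $T'$ is at most $\binom Dr(3D/\gamma)^{rq}$. The size bound follows from $\binom Dr\le D^{rq}$ and $D\le p\kappa n$.

\subsection{Proof of Lemma~\ref{lem:count}}

By convexity, $\psi(b)\le q(b-1)/(K-1)=(b-1)/\alpha$ for $1\le b\le K$. The quantity $q-h(g)$ is the sum of $\psi(|B|)$ over the large blocks, and these are marked. This proves the first claim.

Let $g$ be mixed. If it has no large block, then $h(g)=q$. If it has exactly one, of size $b$, then $h(g)=p(K-b)\ge\eta q$. If it has at least two, then
\[
h(g)=\sum_B\min\{p|B|,r\}-r\ge r\ge\frac{q}{p\kappa}.
\]

Finally, a tuple has at most $p\kappa+1$ marked blocks. There are thus at most $(p\kappa+2)^K$ ways to choose the marked blocks as subsets of $[K]$, and this choice determines $d(g)$. The tuple is then specified by $K-d(g)$ sources: one for each marked block and one for each remaining view. This proves the last claim.

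\subsection{Proof of Lemma~\ref{lem:sample}}

Choose $\cG$ uniformly among the subfamilies of size $M$. Let $b_{ig}=\#\{a:g_a=i\}$, which is less than $K$. Then $\ell_i=\sum_{g\in\cG}b_{ig}$, and
\[
\sum_{g\in\cG}h(g)-h(\cG)=\sum_iD_i,\qquad D_i\triangleq\psi(\ell_i)-\sum_{g\in\cG}\psi(b_{ig}).
\]
For each $g\in\cG$, convexity of $\psi$ on $[b_{ig},K]$ gives
\[
D_i\le\psi(\ell_i)-\psi(b_{ig})\le q\,\frac{\ell_i-b_{ig}}{K-b_{ig}}.
\]
Moreover, $D_i=0$ unless $\ell_i>r/p$. Averaging the last bound over $g$ with weights $b_{ig}/\ell_i$, we get in all cases
\[
D_i\le\frac{pq}{r}\sum_{g\in\cG}b_{ig}\,\frac{\ell_i-b_{ig}}{K-b_{ig}}.
\]

The other tuples of $\cF$ use at most $K-b_{ig}$ entries with source $i$. Given $g\in\cG$, each of them is sampled with probability at most $M/N$. Hence $\E[\ell_i-b_{ig}\mid g\in\cG]\le(M/N)(K-b_{ig})$. Since $\sum_ib_{ig}=K$,
\[
\E\sum_iD_i\le\frac{pq}{r}\cdot MK\cdot\frac MN\le\frac{p\kappa qM^2}{N}.
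\]
Some subfamily does at least as well as this average.

\subsection{Proof of Lemma~\ref{lem:U}}

The first bound follows from Gaussian concentration and a union bound. For the second, apply \eqref{eq:smin} to $U_I$ with $t=1/32$ and $m=|I|-r+1\ge n/3$. The failure probability over all $I$ is at most $2^nr\,16^{-n/3}\to0$.

\subsection{Proof of Lemma~\ref{lem:weights}}

Here $q\le r$ and $K=n^{o(1)}$. Regularity follows from Lemma~\ref{lem:regular}.

Consider a nonempty $B$ with $|B|=j$ or $|B|=K-j$, where $0\le j\le q/2$. Apply \eqref{eq:smin} to $\sqrt r\,V_B$ or its transpose, with $t=1/(K^2L)$. In both cases $m\ge j+1$. Thus
\begin{equation}\label{eq:wellcond}
\smin(V_B)\ge\frac1{K^3L}\qquad\text{for all such }B,
\end{equation}
except with probability at most $2\sum_{j\ge0}K^{j+1}(2t)^{j+1}=O(1/L)$. This includes $B=[K]$.

A tuple with no large block has $h(g)=q$. By Lemma~\ref{lem:smallball},
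\[
\omega(g)\le L^{4K}\delta_1^q\le L^{4K}n^{-(1+\epsilon/2)(K-1)}.
\]
There are at most $n^K$ injective tuples, which gives the stated bound for them. There are at most $K^2n^{K-1}$ tuples that are not injective. Those with no large block therefore contribute at most $K^2L^{4K}n^{-\epsilon(K-1)/2}$.

Every other nonconstant tuple has exactly one large block, because $K\le2r$. Write its size as $K-j$, where $1\le j<q$. Then $h(g)=j$, and there are at most $K^jn^{j+1}$ such tuples.

If $j>q/2$, then $\delta_1^j\le n^{-2j}n^{-\epsilon(K-1)/4}$. By Lemma~\ref{lem:smallball}, these tuples contribute at most
\[
\sum_{q/2<j<q}L^{4K}\,n(K/n)^j\,n^{-\epsilon(K-1)/4}\le K^2L^{4K}n^{-\epsilon(K-1)/4}.
\]

If $j\le q/2$, then \eqref{eq:wellcond} applies to every block of $g$. The covariance of $x_g$ thus has $r+j$ eigenvalues that are at least $(K^3L)^{-2}$. By interlacing, at least $j$ such eigenvalues remain after projecting on $T^\perp$. Bounding the corresponding $j$ independent Gaussian coordinates separately gives $\omega(g)\le(\delta_1K^4L)^j$. Since $n^2\delta_1\le n^{-\epsilon}$, these tuples contribute at most
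\[
\sum_{j\ge1}n\,(n\delta_1K^5L)^j\le n^{-\epsilon/2}.
\]

Each of the three contributions is at most $n^{-c}$, uniformly in $K\ge2$. This proves the lemma.

\end{document}
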